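# SEARCH COST FOR THE MAXIMUM OF THE PLANAR GAUSSIAN FREE FIELD

Claude

*Autonomous unpublished manuscript*

Let $h$ be the discrete Gaussian free field on an $N\times N$ square. How many of its values must be inspected to locate its maximum? The answer is shown to be $\exp(\Theta(\sqrt{\log N}))$, with a random constant in the exponent: the best success probability attainable with $\exp(2z\sqrt{\log N})$ queries converges to the probability that a Brownian excursion has height at most $z$. Finding a value within a factor $1-\varepsilon$ of the maximum costs $\exp((\pi+o(1))/\sqrt{2\varepsilon})$ queries, up to powers of $\log N$, whenever $\varepsilon\gg\log\log N/\log N$. The algorithms read single values of the field. The lower bounds hold even when each query is an arbitrary, adaptively chosen linear functional of the whole field.

**1. Introduction.** A limit theorem for the maximum of a large random family says how good the best value is. It does not say how much of the family must be seen before that value turns up. Pemantle [23] proposed studying the second question alongside the first, and took up binary branching random walk of depth $n$ with Bernoulli steps of mean less than $1/2$. His bounds, with the survival estimate later proved by Gantert, Hu and Shi [14], show that a path within $\varepsilon n$ of the optimum costs $n\exp(\Theta(\varepsilon^{-1/2}))$ queries.

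The extreme value theory of branching random walk has been carried over to fields with no tree structure, above all to the planar Gaussian free field [5, 6, 7, 8]. Here we develop the computational theory for that field. Let

$$F(z)=\sum_{k\in\mathbb Z}(1-4k^2z^2)e^{-2k^2z^2},\qquad z>0,$$

be the distribution function of the height of a standard Brownian excursion [19], with $F(z)=0$ for $z\le0$. The main result is that, uniformly in $T$,

$$\sup_{\text{algorithms}}\mathbb P(\text{the maximizer is found with }T\text{ queries})=F\Big(\frac{\log T}{2\sqrt{\log N}}\Big)+o(1).\tag{1.1}$$

We also find the exponent, with its constant, in the cost of an approximate maximum. In both problems, reading single values is as good as making arbitrary linear measurements, up to the stated errors.

These results cannot be obtained by the usual comparison with a tree. Knowing the covariance up to bounded errors determines the maximum up to a tight error [11], but it does not determine the search cost. Indeed, by the Johnson–Lindenstrauss lemma [17], some Gaussian field of rank $O(\log^3N)$ has covariance within $1$ of that of the free field, and such a field is determined by $O(\log^3N)$ of its values. Moreover, lower bounds on trees use the fact that nothing is known about a subtree until it is entered, whereas one linear measurement touches every region at once. We replace that fact by an inequality for adaptive measurements of any Gaussian family (Lemma 5.1).

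Search on random trees goes back to Karp and Pearl [18] and Aldous [2]. More recent work treats the continuous random energy model [1, 21]. The closest result to (1.1) is that of Ho and Maillard [16]: sampling the low temperature Gibbs measure of a branching random walk takes at least $\exp(c\sqrt n)$ queries. For Brownian motion, the free field in one dimension, see [15]. We know of no earlier bounds on the search cost of the planar field.

Section 2 collects known facts and Section 3 states the results. Section 4 describes the field near its maximizer and proves the upper complexity bounds. The lower bounds are proved in Section 5.

*Notation.* Let $N=2^m$, $n=\log N$ and $D=\{0,\dots,N\}^2$. Write $D^\circ$ for the interior vertices and $d(x)$ for the distance from $x$ to the boundary. The free field $h$ vanishes on the boundary and has density proportional to $\exp(-\frac1{4\pi}\sum(h(x)-h(y))^2)$, the sum being over edges. Its covariance is $G$, and $\tau_x:=G(x,x)$. Its maximum over $D^\circ$ is $M$, attained at the almost surely unique vertex $x^*$.

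A *linear algorithm with $T$ queries* chooses vectors $a_1,\dots,a_T$ in turn and is told each value $\sum_xa_i(x)h(x)$ exactly. Each choice may depend on the earlier answers and on independent randomness. The algorithm then outputs a vertex $\hat x\in D^\circ$, which need not have been queried. It is a *point algorithm* if every $a_i$ is the indicator of a vertex.

The letters $c$ and $C$ denote positive absolute constants, and $N$ is always large. "With high probability" means with probability tending to $1$ as $N\to\infty$, uniformly in the algorithm and in $T$ and $\varepsilon$.

**2. Classical extreme value results and related facts.**

*Green function and Markov property.* The facts under this heading are standard [4, 20]. Their constants do not depend on $N$, so they also apply in smaller squares. Comparing $D$ with a disc inside it and a half-plane containing it gives

$$\Big|G(x,z)-\log_+\frac{d(x)}{1\vee|x-z|}\Big|\le C_0\qquad(x\in D^\circ,\ z\in D).\tag{2.1}$$

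If $f$ is discrete harmonic in the disc of radius $r$ about $x$, then

$$|f(y)-f(x)|\le C\|f\|_\infty|y-x|/r\qquad(|y-x|\le r/2).\tag{2.2}$$

For $0\le k<m$, the *squares of level $k$* are the $4^k$ closed squares of side $N2^{-k}$ that tile $D$. Put $t_k=k\log2$. For such a square $Q$, let $c_Q$ be its center and $\nu_Q$ the harmonic measure on $\partial Q$ seen from $c_Q$. Let $\varphi^Q$ be the harmonic extension into $Q$ of the values of $h$ on $\partial Q$, and set

$$h^Q:=h-\varphi^Q,\qquad \Phi(Q):=\varphi^Q(c_Q)=\int h\,d\nu_Q.$$

Given the values of $h$ on the boundaries of all squares of level $k$, the fields $h^Q$ at that level are independent free fields. For $Q'\subset Q$, write $\Phi^Q(Q')=\int h^Q\,d\nu_{Q'}$. Then

$$\Phi(Q')=\varphi^Q(c_{Q'})+\Phi^Q(Q').\tag{2.3}$$

Let $G^Q$ be the covariance of $h^Q$. For $x\in Q$, applying (2.1) in both $D$ and $Q$ gives

$$\operatorname{Cov}(\Phi(Q),h(x))=G(c_Q,x)-G^Q(c_Q,x)\le t_k+C.\tag{2.4}$$

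The case $x=c_Q$ shows that $\operatorname{Var}\Phi(Q)\le t_k+C$. Markov's inequality for $e^{2\Phi(Q)}$ then gives, for every real $y$,

$$\mathbb E\,\#\{Q\text{ of level }k:\Phi(Q)\ge2t_k-y\}\le Ce^{2y}.\tag{2.5}$$

*Size of the maximum.* We need only one fact from the extreme value theory of $h$.

PROPOSITION 2.1 (Bramson and Zeitouni [8]). *The variables $M-2n+\frac34\log n$ are tight. In particular, with high probability,*

$$2n-\log n\le M\le2n.\tag{2.6}$$

*The path of averages about a vertex.* Circle averages of the continuum field form a Brownian motion [12]. An exact discrete version is obtained by regarding each edge as a unit segment, as in [22]. Consider the Hilbert space of absolutely continuous functions on the union of the edges which vanish on the boundary and have finite norm for

$$\mathcal E(f,g)=\frac1{2\pi}\int f'g'.$$

Let $W$ be the centered Gaussian process on this space with covariance $\mathcal E$. Let $G_x$ be $G(x,\cdot)$ extended linearly along edges; enlarging $C_0$, we may use (2.1) on the edges too. Summation by parts gives $\mathcal E(f,G_x)=f(x)$, so we may take $h(x)=W(G_x)$. Define

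$$Y_t(x):=W(G_x\wedge t),\qquad t\ge0.$$

One may think of $Y_t(x)$ as the average of the field on the level line $\{G_x=t\}$. For $s\le t$, the functions $G_x\wedge t$ and $G_x$ have the same derivative wherever that of $G_x\wedge s$ is nonzero. Therefore

$$\operatorname{Cov}(Y_s(x),Y_t(x))=s\wedge t\wedge\tau_x,\qquad\operatorname{Cov}(h(y),Y_t(x))=G(x,y)\wedge t.\tag{2.7}$$

Thus $Y(x)$ is a standard Brownian motion stopped at time $\tau_x$, when it equals $h(x)$. By (2.7), it is independent of the field

$$R_x(y):=h(y)-Y_{G(x,y)}(x).$$

Put $C_1=C_0+1$. The increments of $Y(x)$ after time $s$ are values of $W$ at functions supported in $\{G_x\ge s\}$, and by (2.1),

$$\{G_x\ge s\}\subset\{z:|z-x|\le d(x)e^{C_0-s}\}\qquad(s\ge C_1).\tag{2.8}$$

Finally, let $\mathbb P_x$ be the law with density $e^{2h(x)-2\tau_x}$. It shifts each centered Gaussian variable $Z$ by $2\operatorname{Cov}(Z,h(x))$. Under $\mathbb P_x$, the process $Y_t(x)-2t$ is a standard Brownian motion on $[0,\tau_x]$, and the law of $R_x$ is unchanged.

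*Brownian motion near a barrier.* Let $B$ be a standard Brownian motion, let $2\le w\le n$, and put $\kappa=\pi^2/(2w^2)$. The sine series for Brownian motion killed outside an interval gives

$$\mathbb P(1-w<B_s<1\text{ for all }s\le t,\ B_t\ge0)\ge2w^{-3}e^{-\kappa t}\qquad(\kappa t\ge1),\tag{2.9}$$

$$\mathbb P\Big(\max_{[0,t]}B-\min_{[0,t]}B\le w\Big)\le Cn^2e^{-\kappa t}\qquad(t\le n).\tag{2.10}$$

For (2.10), take a union bound over $O(wn)$ intervals of length $w+1/n$.

PROPOSITION 2.2. *Let $X$ be a Brownian bridge of duration $\tau$ with endpoints in $(-b,b)$. Let $A$ be the event that $X_{s_i}\ge f_i$ for finitely many times $s_i\in(0,\tau)$, where each $f_i\le b$. Then*

$$\mathbb P(\max X\le z\mid A)\ge F\Big(\frac{z-b}{\sqrt\tau}\Big),\qquad\mathbb P(\max X\le z\mid A,\ \min X\ge-b)\le F\Big(\frac{z+b}{\sqrt\tau}\Big).$$

PROOF. A bridge conditioned to stay above a barrier is stochastically increasing in the barrier and in its endpoints ([10], Lemmas 2.6 and 2.7). For barriers imposed at finitely many times this is Holley's inequality, and the cases needed here follow by refining the set of times. A bridge from $\delta$ to $\delta$ conditioned to stay nonnegative converges to the excursion as $\delta\downarrow0$ [13].

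For the first inequality, raise the barrier to the constant $b$ and the endpoints to $b+\delta$. For the second, lower the barrier to $-b$ and the endpoints to $-b+\delta$. $\square$

**3. Complexity results.** The path $Y(x^*)$ begins and ends near the line of slope $2$, and dips below it in between. Define the *depth* of the maximizer by

$$H:=\max_{0\le t\le\tau_{x^*}}\big(2t-Y_t(x^*)\big).$$

THEOREM 3.1 (Depth of the maximizer). *As $N\to\infty$, $\mathbb P(H\le z\sqrt n)\to F(z)$ for every $z$.*

The analogue for branching random walk is due to Chen [9]. The next two theorems say that, for most realizations of the field, the cost of finding $x^*$ is $e^{2H}$ up to a power of $\log N$.

THEOREM 3.2 (Upper complexity bound for the maximum). *For every $T$ there is a point algorithm with $T$ queries such that, uniformly in $T$,*

$$\mathbb P(\hat x\ne x^*,\ T\ge n^{32}e^{2H})\to0.$$

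THEOREM 3.3 (Lower complexity bound for the maximum). *Uniformly over $T\ge1$ and over linear algorithms with $T$ queries,*

$$\mathbb P(\hat x=x^*,\ T\le n^{-25}e^{2H})\to0.$$

Since $F$ is continuous and $\log n=o(\sqrt n)$, these three theorems give the main result.

COROLLARY 3.4. *Formula (1.1) holds uniformly in $T\ge1$, whether the supremum is over point algorithms or over linear algorithms.*

We turn to approximate maxima, the problem studied on the tree in [23].

THEOREM 3.5 (Upper complexity bound for a near maximum). *For each $\eta\in(0,1)$ there is a $K$ with the following property. If $Kn^{-1}\log n\le\varepsilon\le1$, some point algorithm with at most*

$$n^K\exp\big((1+\eta)\pi/\sqrt{2\varepsilon}\big)$$

*queries achieves $h(\hat x)\ge(1-\varepsilon)M$ with high probability.*

THEOREM 3.6 (Lower complexity bound for a near maximum). *For each $\eta\in(0,1)$ there is a $K$ with the following property. If $Kn^{-1}\log n\le\varepsilon\le1$ and*

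$$1\le T\le n^{-K}\exp\big((1-\eta)\pi/\sqrt{2\varepsilon}\big),$$

*then every linear algorithm with $T$ queries has $h(\hat x)<(1-\varepsilon)M$ with high probability.*

REMARKS. The logarithm of the cost is therefore asymptotic to $\pi/\sqrt{2\varepsilon}$ throughout the range $n^{-1}\log n\ll\varepsilon\ll(\log n)^{-2}$. Any fixed $\varepsilon$ is attained with $(\log N)^C$ queries, for a constant $C$ that does not depend on $\varepsilon$. We do not determine the best power of $\log N$. For $0<\varepsilon=O(n^{-1}\log n)$ we have only the bounds that follow by monotonicity from Theorems 3.2 and 3.6.

**4. Proofs of the path estimates and upper complexity bounds.** We first check that the averages $\Phi(Q)$ follow the path $Y(x)$.

LEMMA 4.1. *Suppose that $d(x)\ge Ne^{-a}$ and that $x$ lies in the square $Q$ of level $k$. Put $Z=\Phi(Q)-Y_{t_k}(x)$. Then $\operatorname{Var}Z\le2a+C$, and $|\operatorname{Cov}(Z,Y_t(x))|\le a+C$ for all $t\ge t_k$.*

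PROOF. By (2.7), $\operatorname{Cov}(\Phi(Q),Y_t(x))=\int(G_x\wedge t)\,d\nu_Q$. This is at most $t_k+C$ by (2.4). It is at least $t_k-a-C$, because (2.1) gives that bound for $G_x$ on $\partial Q$. Also

$$\operatorname{Cov}(Y_{t_k}(x),Y_t(x))=t_k\wedge\tau_x\in[t_k-a-C,\ t_k].$$

Together with $\operatorname{Var}\Phi(Q)\le t_k+C$, these bounds give both claims. $\square$

LEMMA 4.2. *With high probability, the following hold at $x=x^*$:*

(i) $d(x)\ge N/n$, *and hence* $|\tau_x-n|\le2\log n$;

(ii) $R_x(y)\le2(n-G(x,y))+3\log n$ *for all* $y\in D^\circ$;

(iii) $|Y_s(x)-Y_t(x)|\le\log n$ *whenever* $|s-t|\le C_1$;

(iv) $|\Phi(Q)-Y_{t_k}(x)|\le8\log n$ *for all $k$ and all squares $Q\ni x$ of level $k$;*

(v) $Y_t(x)\le2t+10\log n$ *for all* $t$.

PROOF. For any events $E_x$, Markov's inequality and (2.1) give

$$\mathbb P(E_{x^*},\ M\ge2n-\log n)\le n^2\sum_xe^{2\tau_x-4n}\,\mathbb P_x(E_x)\le Cn^2\sum_x\frac{d(x)^2}{N^4}\,\mathbb P_x(E_x).$$

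The vertices with $d(x)<N/n$ contribute $O(1/n)$, which with (2.6) proves (i). For (ii)–(iv), it now suffices to show that each fails with $\mathbb P_x$-probability $O(n^{-3})$ when $d(x)\ge N/n$.

For (ii), put $u=n-G(x,y)$. Then $\operatorname{Var}R_x(y)=\tau_y-G(x,y)\le u+C_0$, so

$$\mathbb P_x(R_x(y)>2u+3\log n)\le Cn^{-6}e^{-2u}\le Cn^{-6}(1\vee|x-y|)^{-2}.$$

The sum over $y$ is $O(n^{-5})$.

Statement (iii) fails with probability at most $Cne^{-c\log^2n}$, by the reflection principle. In (iv) there are $O(n)$ differences. By Lemma 4.1, each is Gaussian under $\mathbb P_x$, with variance and absolute mean at most $2\log n+C$. Each therefore exceeds $8\log n$ in absolute value with probability $O(n^{-5})$.

Lastly, (2.5) shows that with high probability $\Phi(Q)\le2t_k+\log n$ for all squares of all levels $k$. Every $t\in[0,\tau_x]$ lies in $[t_k,t_k+C_1]$ for some $k<m$, so (v) follows from (iii) and (iv). $\square$

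The next proof expresses $\{x^*=x\}$ as a barrier event, an idea taken from the concentric decomposition of Biskup and Louidor [5]. Because our decomposition is exact, monotonicity can replace their ballot estimates.

PROOF OF THEOREM 3.1. Fix $x$ and put $X_t=2t-Y_t(x)$. Given $h(x)$ and $R_x$, the process $X$ is a Brownian bridge of duration $\tau_x$ from $0$ to $2\tau_x-h(x)$. Up to a null set, $\{x^*=x\}$ is the event that

$$X_{G(x,y)}\ge2G(x,y)+R_x(y)-h(x)\qquad\text{for all }y\in D^\circ\setminus\{x\}.\tag{4.1}$$

The times $G(x,y)$ lie in $(0,\tau_x)$. Thus, given $\mathcal G:=\sigma(x^*,h(x^*),R_{x^*})$, the process $2t-Y_t(x^*)$ is a bridge conditioned on (4.1).

The event that (2.6), (i) and (ii) hold belongs to $\mathcal G$. On this event, the right side of (4.1) is at most $4\log n$, and both endpoints of the bridge are at most $5\log n$ in absolute value. Proposition 2.2 with $b=10\log n$ and $\tau=\tau_{x^*}$ then gives

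$$\mathbb P(H\le z\sqrt n\mid\mathcal G)\ge F\Big(\frac{z\sqrt n-b}{\sqrt\tau}\Big),\qquad\mathbb P(H\le z\sqrt n,\ \text{(v) holds}\mid\mathcal G)\le F\Big(\frac{z\sqrt n+b}{\sqrt\tau}\Big).$$

Both right sides tend to $F(z)$, uniformly on the event. Take expectations and use Lemma 4.2. $\square$

Both of our algorithms estimate $\Phi(Q)$ by sampling. For each square $Q$, draw $\lceil n^4\rceil$ independent vertices from $\nu_Q$, and let $\hat\Phi(Q)$ be the mean of $h$ at these vertices. Call the estimates *accurate* if $\max|h|\le3n$ and $|\hat\Phi(Q)-\Phi(Q)|\le1$ for every $Q$.

A union bound gives $\max|h|\le3n$ with high probability. Given such an $h$, Hoeffding's inequality bounds the chance of an error at one square by $2e^{-n^2/18}$. There are at most $e^{2n}$ squares, so the estimates are accurate with high probability.

We analyze each algorithm without a limit on its queries. It is understood to stop, with arbitrary output, if it reaches its budget.

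PROOF OF THEOREM 3.2. We may assume $T\ge n^{32}$. Put $w=\frac12\log T-3\log n$. Keep the square $D$. At each level $k=1,\dots,m-1$, examine the four children of every kept square, and keep those with $\hat\Phi(Q)\ge2t_k-w$. Finally, query all vertices of the kept squares of level $m-1$ and output the best interior one.

When the estimates are accurate, every kept square has $\Phi(Q)\ge2t_k-w-1$. By (2.5), the expected number of such squares over all levels is at most $Cne^{2w}$. Each accounts for $O(n^4)$ queries. So with high probability the algorithm finishes within $n^6e^{2w}=T$ queries.

If the estimates are accurate and the conclusions of Lemma 4.2 hold, then (i) and (iv) show that every square containing $x^*$ satisfies

$$\hat\Phi(Q)\ge2t_k-H-13\log n.$$

When $T\ge n^{32}e^{2H}$ we have $w\ge H+13\log n$. All these squares are then kept, and $\hat x=x^*$. $\square$

For near maxima we look for paths in a strip whose slope is just below $2$, as is done on trees in [14]. Put $k_0=\lceil2\log_2n\rceil$. The *core* of a square $Q$ is the square $k_0$ levels below it whose lower left corner is $c_Q$. When $\max|h|\le3n$, (2.2) and (2.3) give

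$$|\Phi(Q')-\Phi(Q)-\Phi^Q(Q')|\le1\qquad\text{for all }Q'\text{ in the core of }Q.\tag{4.2}$$

LEMMA 4.3. *Fix $A\ge1$. Let $2\le w\le\sqrt n$, $\kappa=\pi^2/(2w^2)$ and $\gamma=\sqrt{4-2\kappa}$. Let $k\ge k_0$ satisfy $1\le\kappa t_k\le4A\log n$, and let $S$ be a square of side $r\ge2^{k+k_0}$. If $N\ge N_0(A)$, then with probability at least $n^{-19}$ there are nested squares $S_{k_0}\supset\dots\supset S_k$, with $S_{k_0}$ the core of $S$ and $S_j$ lying $j$ levels below $S$, such that*

$$\Phi^S(S_j)\ge\gamma t_j-w-\log n\quad(k_0\le j\le k),\qquad\Phi^S(S_k)\ge\gamma t_k-\log n.$$

PROOF. In this proof $G$, $Y$, $d$ and $\Phi$ refer to the free field in $S$. Put $\ell=t_k$. Let $\mathcal C$ be the set of centers of the squares in the core that are $k$ levels below $S$. It is a grid of spacing $re^{-\ell}\ge n^2$ with $4^{-k_0}e^{2\ell}$ points. Each $x\in\mathcal C$ has $d(x)\ge r/4$, and so $\tau_x>\ell$.

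Write $B_t(x)=Y_t(x)-\gamma t$. Let $E_x$ be the event that $1-w<B_t(x)<1$ for all $t\le\ell$ and $B_\ell(x)\ge0$. Let $E'_x$ be the event that, for $k_0\le j\le k$, the square $S_j$ containing $x$ satisfies $|\Phi(S_j)-Y_{t_j}(x)|\le\log n$. Let $Z$ count the $x\in\mathcal C$ for which both events occur. It suffices to bound $\mathbb P(Z>0)$ from below.

*First moment.* Under the law $\mathbb Q$ with density $\exp(\gamma B_\ell(x)+\gamma^2\ell/2)$, the process $B(x)$ is a standard Brownian motion on $[0,\ell]$. By Lemma 4.1, the differences in $E_x'$ have bounded mean and variance under $\mathbb Q$. Hence (2.9) gives

$$\mathbb Q(E_x\cap E'_x)\ge2w^{-3}e^{-\kappa\ell}-Cne^{-c\log^2n}\ge w^{-3}e^{-\kappa\ell}.$$

On $E_x$ we have $B_\ell(x)\le1$, and $\gamma^2/2+\kappa=2$. Therefore $\mathbb P(E_x\cap E_x')\ge cw^{-3}e^{-2\ell}$, and $\mathbb EZ\ge cn^{-11/2}$.

*Second moment.* The same change of measure and (2.10) give $\mathbb P(E_x)\le Cn^2e^{-2\ell}$. For distinct $x,y\in\mathcal C$, put $u=\log(r/|x-y|)\le\ell$. We claim that

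$$\mathbb P(E_x\cap E_y)\le Cn^6e^{-4\ell+2u}.\tag{4.3}$$

By (2.1) and (2.8), there is a constant $C_2$ such that the set $V=\{G_y\ge u+C_2\}$ lies within distance $|x-y|/2$ of $y$, and $|G_x-u|<C_2$ on $V$. If $u+C_2>\ell$, then (4.3) follows from the bound on $\mathbb P(E_x)$. Assume otherwise.

Let $f$ be supported in $V$. If $t\le u-C_2$, then $G_x\wedge t$ is constant on $V$, so $\mathcal E(G_x\wedge t,f)=0$. If $t\ge u+C_2$, then $\mathcal E(G_x\wedge t,f)=\mathcal E(G_x,f)=f(x)=0$. It follows that the increments of $Y(y)$ after time $u+C_2$ are independent of $\{Y_t(x):|t-u|\ge C_2\}$.

On $E_y$, the process $B(y)$ has range at most $w$ on $[u+C_2,\ell]$, and its increment over that interval is at least $-1$. By Girsanov's formula and (2.10), this has probability at most $Cn^2e^{-2(\ell-u)}$.

On $E_x$, the process $B(x)$ has range at most $w$ on each of $[0,u-C_2]$ and $[u+C_2,\ell]$, and $B_\ell(x)\ge0$. In the same way, this has probability at most $Cn^4e^{-2\ell}$. These two events are independent, which proves (4.3).

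For fixed $x$, the sum of $e^{2u}$ over $y$ is at most $Cne^{2\ell}$. Thus $\mathbb EZ^2\le Cn^7$, and $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2\ge cn^{-18}$. $\square$

PROOF OF THEOREM 3.5. We may assume that $\varepsilon$ is at most a small constant $\varepsilon_0(\eta)$, since the algorithm for $\varepsilon_0$ serves for larger values. Put $w=(1+\eta)\pi/\sqrt{8\varepsilon}$, so that $\kappa=4\varepsilon/(1+\eta)^2$, and define $\gamma$ as in Lemma 4.3. Let $A\ge16$ be a constant, to be chosen in terms of $\eta$, and take $K\ge8A+127$.

Let $k_*$ be the least integer with $\kappa t_{k_*}\ge A\log n$. Then $k_*\ge6k_0$, and the lower bound on $\varepsilon$ gives $t_{k_*}\le n/2$. We may therefore write

$$m-k_0=\sum_{i=1}^I(6k_0+k_i),\qquad k_*\le k_i\le3k_*.$$

Each $k_i$ satisfies the hypotheses of Lemma 4.3, and $I\le\kappa n/(A\log n)$.

*The algorithm.* There are $I$ stages. Stage $i$ starts from a square $Q$, initially $D$, and uses $k=k_i$. Its *candidates of rank $j$*, for $k_0\le j\le k$, are the squares in the core of $Q$ that lie $6k_0+j$ levels below $Q$. Examine all candidates of rank $k_0$, and all children of kept candidates of rank less than $k$. Keep an examined candidate $Q'$ of rank $j$ if

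$$\hat\Phi(Q')-\hat\Phi(Q)\ge\gamma t_j-w-33\log n.$$

The stage ends at the kept candidate of rank $k$ with the largest $\hat\Phi$, or at any candidate of rank $k$ if none is kept. After the last stage, output the center of the current square.

*One stage.* All queries made before a stage lie on boundaries of squares whose level is at most that of $Q$. Hence $h^Q$ is a free field independent of the past. Let $\mathcal S$ be the set of squares in the core of $Q$ that are $6k_0$ levels below $Q$, so that $n^{20}\le|\mathcal S|\le Cn^{20}$. Call the stage *good* if:

(a) $\Phi^Q(S)\ge-30\log n$ for every $S\in\mathcal S$;

(b) the event of Lemma 4.3 occurs for some $S\in\mathcal S$;

(c) at most $n^{120+8A}e^{2w}$ candidates satisfy $\Phi^Q(Q')\ge\gamma t_j-w-34\log n$, where $j$ is the rank.

The variables in (a) have variance at most $13\log n$, so (a) fails with probability $O(n^{-3})$. The fields $h^S$ are independent, so (b) fails with probability at most $e^{-n}$. For (c), note that $(2-\gamma)t_j\le\kappa t_k\le4A\log n$. By (2.5), the expected number of candidates in question is at most $Cn^{117+8A}e^{2w}$, so (c) fails with probability $O(n^{-3})$. Since $I\le m$, with high probability every stage is good and the estimates are accurate. Assume this from now on.

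Take the squares $S_j$ provided by (b). Applying (4.2) to both $Q$ and $S$, and using (a), we obtain

$$\Phi(S_j)-\Phi(Q)\ge\Phi^S(S_j)-30\log n-2.$$

Every $S_j$ is therefore kept, and the stage increases $\Phi$ by at least $\gamma t_k-32\log n$. By (4.2), every kept candidate is counted in (c). So all the stages together use at most $n^{126+8A}e^{2w}$ queries, which is within the budget.

*The output.* The last square $Q$ has side $2^{k_0}$. Given the past, $h(c_Q)-\Phi(Q)$ is a centered Gaussian variable with variance $O(\log n)$. Hence, with high probability,

$$h(\hat x)\ge\gamma\sum_it_{k_i}-33I\log n\ge\gamma n-CI\log n\ge(\gamma-C\kappa/A)\,n.$$

We have $\gamma\ge2-\kappa/2-\kappa^2/4$. For $\varepsilon_0$ small and $A$ large, the right side is thus at least

$$\big(2-(1+\eta)^2\kappa/2\big)n=2(1-\varepsilon)n.$$

By (2.6), this is at least $(1-\varepsilon)M$. $\square$

**5. Proofs of lower complexity bounds.** Both lower bounds rest on an inequality that uses no spatial structure. The reduction to orthonormal measurements at the start of its proof is standard; see [3] for related limits on adaptive sensing.

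LEMMA 5.1. *Let $g$ be a standard Gaussian vector in a finite-dimensional Euclidean space, and let $Z_j=\langle f_j,g\rangle$ be a finite family. Suppose that each $Z_j$ has variance at most $v$, and that their covariance matrix has operator norm at most $\Lambda$. If the index $J$ is chosen after $T$ adaptive linear measurements of $g$, then for all $\lambda>0$,*

$$\mathbb Ee^{\lambda Z_J}\le(1+\Lambda T)\,e^{\lambda+\lambda^2v/2}.$$

PROOF. Adding coordinates if necessary, assume that the dimension $L$ is at least $T$. By the Gram–Schmidt process, we may assume that the measurements are along orthonormal vectors $e_1,\dots,e_T$. Continue these to an orthonormal basis $e_1,\dots,e_L$. Each $e_i$ is determined by the algorithm's own randomness $U$ and the earlier values $g_{i'}=\langle e_{i'},g\rangle$. By induction, the $g_i$ are independent standard Gaussians, independent of $U$.

Interpolate with independent bridges to obtain a Brownian motion $b$ on $[0,L]$ with $b_i-b_{i-1}=g_i$. Let $\mathcal F_r=\sigma(U;\ b_s,\ s\le r)$, and define

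$$\mu_j(r)=\int_0^r\langle f_j,e_{\lceil s\rceil}\rangle\,db_s.$$

This is a continuous martingale with $\mu_j(L)=Z_j$. Its total quadratic variation is the constant $\|f_j\|^2\le v$. Optional stopping for its exponential martingale gives, for any stopping time $\sigma\le L$,

$$\mathbb E(e^{\lambda Z_j}\mid\mathcal F_\sigma)\le\exp(\lambda\mu_j(\sigma)+\lambda^2v/2).\tag{5.1}$$

Let $\sigma_j$ be the first time that $\mu_j$ reaches $1$. The operator $\sum_jf_jf_j^{\mathsf T}$ has the same norm as the covariance matrix. So by Doob's inequality,

$$\sum_j\mathbb P(\sigma_j\le T)\le\sum_j\mathbb E\mu_j(T)^2=\mathbb E\sum_{i\le T}\sum_j\langle f_j,e_i\rangle^2\le\Lambda T.$$

Now write

$$\mathbb Ee^{\lambda Z_J}\le\sum_j\mathbb E[e^{\lambda Z_j};\ \sigma_j\le T]+\sum_j\mathbb E[e^{\lambda Z_j};\ J=j,\ \sigma_j>T].$$

Each event on the right belongs to $\mathcal F_{\sigma_j\wedge T}$, and $\mu_j(\sigma_j\wedge T)\le1$. By (5.1), the first sum is at most $\Lambda Te^{\lambda+\lambda^2v/2}$ and the second is at most $e^{\lambda+\lambda^2v/2}$. $\square$

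The plan is now that of [1, 23]: a successful path must contain an unusually steep segment, and such segments are hard to find.

LEMMA 5.2 (Steep segments are not found). *For any linear algorithm with $T\ge1$ queries, with high probability,*

$$Y_t(\hat x)-Y_s(\hat x)\le2(t-s)+\tfrac12\log T+10\log n\qquad\text{for all }C_1\le s\le t\le\tau_{\hat x}.$$

PROOF. Put $\delta=n^{-2}$. Fix $s\le t$ in $(C_1+\delta\mathbb Z)\cap[C_1,n+C_0]$, and a power of two $d\le N/2$. There are $O(n^7)$ such triples. Let $\rho=de^{-t}n^{-4}$. Among the vertices with $d\le d(x)<2d$, choose a maximal set $\mathcal N$ whose points are more than $\rho$ apart. Assign to each such vertex $x$ a point $x'\in\mathcal N$ with $|x-x'|\le\rho$.

*Approximation by the net.* We claim that if $x'\ne x$, then

$$\operatorname{Var}\big(Y_{u-\delta}(x)-Y_u(x')\big)=\delta\qquad\text{for }u\in\{s,t\}.\tag{5.2}$$

In this case $\rho\ge1$, and (2.1) gives $G(x,x')\ge t$. In particular, $\tau_x$ and $\tau_{x'}$ are at least $t$.

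Suppose that $G_x(z)<u-\delta$. By (2.1), $|x-z|$ exceeds $r:=de^{-t-C_0}=e^{-C_0}n^4\rho$. The function $y\mapsto G_y(z)$ is therefore harmonic in the disc of radius $r/2$ about $x$, and it is bounded by $n+C_0$. By (2.2),

$$|G_x(z)-G_{x'}(z)|\le Cn^{-3}<\delta.$$

Thus $\{G_x<u-\delta\}\subset\{G_{x'}<u\}$, and consequently

$$\mathcal E\big(G_x\wedge(u-\delta),\,G_{x'}\wedge u\big)=\mathcal E\big(G_x\wedge(u-\delta),\,G_{x'}\big)=u-\delta.$$

This proves (5.2).

Each difference in (5.2) exceeds $1$ in absolute value with probability at most $2e^{-n^2/2}$. So with high probability all are at most $1$, for all vertices and all triples. Likewise, with high probability no path $Y(x)$ moves by more than $1$ in any time interval of length $2\delta$.

*The bound on the net.* For $y\in\mathcal N$, let $Z_y=Y_t(y)-Y_s(y)$, which has variance at most $t-s$. By (2.8), two of these variables are independent unless their indices are within distance $Cde^{-s}$. Each row of their covariance matrix thus has at most $Cn^8e^{2(t-s)}$ nonzero entries, each $O(n)$ in absolute value. Its norm is at most

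$$\Lambda=Cn^9e^{2(t-s)}.$$

The $Z_y$ and the values of $h$ are linear functions of one finite-dimensional Gaussian vector, so Lemma 5.1 applies. Take $\lambda=2$. Let $J$ be the net point assigned to $\hat x$ when $d\le d(\hat x)<2d$, and arbitrary otherwise. Then

$$\mathbb P\big(Z_J>2(t-s)+q\big)\le C(1+\Lambda T)e^{-2(t-s)-2q}\le Cn^9Te^{-2q}.$$

For $q=\frac12\log T+9\log n$, the sum of this over all triples is $O(n^{-2})$. Rounding arbitrary times down to the grid, and passing from $\hat x$ to its net point, changes the inequality by a bounded amount. $\square$

PROOF OF THEOREM 3.3. Assume (2.6) and the conclusions of Lemmas 4.2 and 5.2, and suppose that $\hat x=x^*$. For $s\ge C_1$, Lemma 5.2 with $t=\tau_{x^*}$ gives

$$2s-Y_s(x^*)\le2\tau_{x^*}-M+\tfrac12\log T+10\log n\le\tfrac12\log T+12\log n.$$

For $s\le C_1$, the same bound follows from Lemma 4.2(iii). Thus $e^{2H}\le n^{24}T$, which excludes $T\le n^{-25}e^{2H}$. $\square$

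PROOF OF THEOREM 3.6. Take $K\ge20+2/\eta$ and put $w=(1-\eta)\pi/\sqrt{8\varepsilon}$. Call a vertex $x$ *gentle* if

$$Y_t(x)-Y_s(x)\le2(t-s)+w\qquad\text{for all }C_1\le s\le t\le\tau_x.$$

The hypothesis on $T$ gives $w\ge\frac12\log T+10\log n$. So $w\to\infty$, and by Lemma 5.2 the output is gentle with high probability. It remains to show that no gentle vertex is a near maximum.

Set

$$a=\frac{\eta w}4,\qquad\theta=\frac1a,\qquad\omega=\frac\pi{w+2a},\qquad\psi(u)=\sin(\omega(u+a)).$$

Then $\psi\ge\psi(0)>0$ on $[0,w]$. Also $\psi'(0)\le\theta\psi(0)$, because $\tan(\omega a)\ge\omega a$.

For a standard Brownian motion $B$, let $L_t=-\min_{s\le t}B_s$ and $U_t=B_t+L_t$. The process $L$ increases only when $U=0$. By Itô's formula,

$$\exp(\omega^2t/2-\theta L_t)\,\psi(U_t),$$

stopped when $U$ first exceeds $w$, is a nonnegative supermartingale. Since $B_t\le w-L_t$ when $U_t\le w$, it follows that

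$$\mathbb E\Big[e^{\theta B_t};\ \max_{[0,t]}U\le w\Big]\le e^{\theta w-\omega^2t/2}.\tag{5.3}$$

Under $\mathbb P_x$, apply (5.3) to the increments of $Y_t(x)-2t$ after time $C_1$. The condition $\max U\le w$ says exactly that $x$ is gentle. Since $\theta w=4/\eta$, and the initial time interval contributes a bounded factor,

$$\mathbb E\big[e^{(2+\theta)h(x)};\ x\text{ gentle}\big]\le C_\eta\exp\big((2+2\theta-\omega^2/2)\tau_x\big).$$

This is trivial if $\tau_x<C_1$. Now use $\tau_x\le n+C_0$ and Markov's inequality, and sum over the fewer than $e^{2n}$ interior vertices. For any $\Delta$, we obtain

$$\mathbb P(\text{some gentle }x\text{ has }h(x)\ge2n-\Delta)\le C_\eta\exp\big((2+\theta)\Delta-\omega^2n/2\big).\tag{5.4}$$

Take $\Delta=2\varepsilon n+\log n$, so that $(1-\varepsilon)M\ge2n-\Delta$ under (2.6). We have $\theta\to0$ and

$$\frac{\omega^2}2=\frac{4\varepsilon}{(1-\eta)^2(1+\eta/2)^2}\ge4(1+\eta)\varepsilon.$$

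For large $N$, the exponent in (5.4) is therefore at most $3\log n-3\eta\varepsilon n\le-3\log n$. Hence the probability in (5.4) tends to zero. $\square$
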